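\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spn}[1]{\|#1\|_{\mathrm{sp}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\KL}{\operatorname{KL}}

\title{A Short Proof of the Optimal Rates for\\ Sparse Spiked Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the minimax rate of Cai, Ma and Wu for estimating a sparse spiked covariance matrix under the spectral norm, together with their rates for the principal subspace and for rank detection. The dependence on sparsity, dimension, rank and spike size is kept in full. The upper bounds follow from one triangle inequality for a minimum distance estimator. The lower bounds follow from one sub-Gaussian inequality, proved by comparing two power series. No support selection, packing set or hypergeometric estimate is needed. We also show that the original covariance rate needs a correction when the sparsity equals one, and find the rate in that case.
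\end{abstract}

\section{Introduction}

Many multivariate methods begin with an estimate of a covariance matrix. In high dimensions such an estimate is accurate only under structural assumptions, and a common one is that a few factors act on a few variables. Cai, Ma and Wu \cite{CMW} determined the optimal rates under this assumption. Our purpose is to derive their rates by a simpler argument.

\subsection{Sparse spiked covariance matrix model}

The data form an $n\times p$ matrix $X$ with independent $N(0,\Sigma)$ rows, where, as in \cite{J01},
\[
\Sigma=I_p+V\Lambda V',\qquad \Lambda=\diag(\lambda_1,\dots,\lambda_r),\quad \lambda_1\ge\dots\ge\lambda_r\ge0 .
\]
The $p\times r$ matrix $V$ has orthonormal columns and at most $k$ nonzero rows, and $r\le k\le p$. For $\lambda>0$, $\tau\ge1$ and $r\geq 1$, the parameter spaces of \cite{CMW} are the following sets of such matrices:
\begin{align*}
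\Theta_0=\Theta_0(k,p,r,\lambda,\tau)&=\{\Sigma:\ \lambda/\tau\le\lambda_r\le\lambda_1\le\lambda\},\\
\Theta_1=\Theta_1(k,p,r,\lambda)&=\{\Sigma:\ \lambda_1\le\lambda\},\\
\Theta_2=\Theta_2(k,p,\lambda,\tau)&=\{I_p\}\cup\textstyle\bigcup_{r=1}^k\Theta_0(k,p,r,\lambda,\tau).
\end{align*}
For $\Sigma=I_p$ in $\Theta_2$ we set $r=0$ and $\lambda_1=0$. Throughout,
\[
d=d(p,k)=k\log\frac{ep}{k},\qquad \eps=\sqrt{d/n}.
\]
Note that $d\ge k$ and $d\ge\log(ep)$.

\subsection{Main contributions}

The main theorem of \cite{CMW} is the rate
\begin{equation}\label{eq:main}
\inf_{\wt\Sigma}\sup_{\Sigma\in\Theta_1}\E\|\wt\Sigma-\Sigma\|^2
\asymp\Big[\frac{(\lambda+1)k}{n}\log\frac{ep}{k}+\frac{\lambda^2r}{n}\Big]\wedge\lambda^2
\end{equation}
for $\eps$ below a small constant. We prove \eqref{eq:main} for all $k\ge2$ and $\eps\le1$, and its lower bound for every $n$. For $k=1$ the formula is false, and Proposition~\ref{prop:k1} gives the correct one. We also prove the two companion results: the subspace rate $(\lambda+1)\eps^2/\lambda^2\wedge1$ and the rank detection boundary $\lambda\asymp\eps$. Theorems 1--5 below correspond to Theorems 1--5 in the arXiv text of \cite{CMW}. Our estimators differ from theirs, but likewise use $k$ and do not use $r$, $\lambda$ or $\tau$.

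For the upper bounds, we project the sample covariance matrix onto the model in a sparse spectral norm. The error is then bounded, for every sample, by a multiple of a single restricted isometry constant. This replaces the support selection rule of \cite{CMW}, the analysis of missed and falsely selected variables, and the moment bounds on the event that selection fails.

For the lower bounds, we use a $k$-sparse random unit vector $u$ such that
\begin{equation}\label{eq:subg}
\E e^{\ip uw}\le e^{\|w\|^2/d}\qquad\text{for all }w\in\R^p.
\end{equation}
With Jensen's inequality this gives the eigenvector term in \eqref{eq:main}, which \cite{CMW} imports from the packing arguments of \cite{BJNP,VL}. With a second moment calculation it gives the eigenvalue term and the detection boundary. For these, \cite{CMW} analyzes a randomly stopped random walk in three ranges of $k$, using Tusn\'ady's coupling.

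Apart from linear algebra and elementary probability, the proofs use one outside result, the Gaussian singular value bound \eqref{eq:DS}.

\subsection{Other related work}

Several ingredients are borrowed. The intermediate matrix $M_0$ in \eqref{eq:M0}, the form of the rank threshold, and the hypotheses for the eigenvalue term come from \cite{CMW}. Minimum distance estimation is classical; see, e.g., \cite{Y}. The closest estimator that we know is that of Chen, Gao and Ren \cite{CGR}, who maximize a matrix depth over $2k$-sparse directions. They assume a bounded spectrum, so the dependence on $\lambda$ and $r$ in \eqref{eq:main} does not arise there. Sparse eigenvalues were used for testing by Berthet and Rigollet \cite{BR}.

Perry, Wein, Bandeira and Moitra \cite{PWBM} control second moments in spiked models through sub-Gaussianity of the prior, in an asymptotic setting. Truncation of the second moment is also standard; see \cite{BMVVX,PWBM}. Priors with one nonzero entry per block are familiar from sparse mean estimation \cite{JGE}, and \eqref{eq:subg} is a vector relative of the Kearns--Saul inequality \cite{KS}; see \cite{AMA} for three-point laws. The alternatives in Lemma~\ref{lem:proj} follow \cite{BJNP,VL}, where they are treated by Fano's inequality, as they are in \cite{RH}. The change of measure that we use instead is the Donsker--Varadhan inequality, in the manner of \cite{XR,Z}. Our contribution is to combine these ideas into a proof that covers all parameter ranges at once.

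\subsection{Organization}

Section~\ref{sec:est} defines the estimators. Sections~\ref{sec:up} and~\ref{sec:low} state the upper and lower bounds. Section~\ref{sec:prec} treats the precision matrix and the eigenvalues, and Section~\ref{sec:disc} contains further remarks. All proofs are in Section~\ref{sec:pf}.

\section{Estimation Procedure}\label{sec:est}

\paragraph{Notation}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\sigma_l(H)$ for the $l$th largest singular value of $H$ (zero if $l$ exceeds the dimension), and $e_i$ for the coordinate vectors. The submatrix $H_{BB}$ keeps the rows and columns in $B$, and $H_{*B}$ keeps the columns in $B$. The order $\succeq$ is the semidefinite order. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ are absolute unless stated otherwise.

\paragraph{Estimators}
Let $\mathcal B$ be the family of unions of two $k$-element subsets of $\{1,\dots,p\}$. Then $|\mathcal B|\le\binom pk^2\le e^{2d}$. Define the norm
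\[
\spn H=\max_{B\in\mathcal B}\|H_{BB}\|.
\]
Let $\mathcal C$ be the closed set of positive semidefinite $p\times p$ matrices with at most $k$ nonzero rows. With $S=X'X/n$, choose measurably
\[
\wh M\in\mathop{\rm argmin}_{H\in\mathcal C}\spn{S-I_p-H},\qquad\text{and put}\quad\wh\Sigma=I_p+\wh M .
\]
For a constant $\gamma\ge1$, let
\[
\eta=35\gamma\eps,\qquad T=10\eta\,\|\wh\Sigma\|^{1/2},\qquad \wh r=\#\{l:\sigma_l(\wh M)>T\}.
\]
The subspace estimator $\wh\Pi$ is the orthogonal projection onto the span of the $\wh r$ leading eigenvectors of $\wh M$.

\section{Minimax Upper Bounds}\label{sec:up}

The first result places no restriction on the ratio $\lambda_1/\lambda_r$.

\begin{theorem}\label{thm:cov}
If $\eps\le1$, then
\[
\sup_{\Sigma\in\Theta_1}\E\|\wh\Sigma-\Sigma\|^2\lesssim(\lambda+1)\eps^2+\frac{\lambda^2r}{n}.
\]
\end{theorem}

The next two results concern the rank and the principal subspace.

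\begin{theorem}\label{thm:rank}
Suppose that $\eps\le1/(420\gamma)$. There is $\beta=\beta(\gamma,\tau)$ such that, if $\lambda\ge\beta\eps$, then
\[
\sup_{\Sigma\in\Theta_2}\P\{\wh r\ne r\}\le2e^{-\gamma d}\le 2(ep)^{-\gamma}.
\]
\end{theorem}

\begin{theorem}\label{thm:sub}
Suppose that $\eps\le1/(420\gamma)$ and $n\lambda\le e^{\gamma d}$. Then, with a constant depending only on $\gamma$ and $\tau$,
\[
\sup_{\Sigma\in\Theta_0}\E\|\wh\Pi-VV'\|^2\lesssim\frac{(\lambda+1)\eps^2}{\lambda^2}\wedge1 .
\]
\end{theorem}

\begin{remark}
These hypotheses follow from those of \cite{CMW}. There $\tau\eps^2$ is assumed small, and for the subspace it is also assumed that $a_1\log p\ge\log n\ge a_0\log\lambda$ for constants $a_0,a_1>0$. The latter gives $n\lambda\le p^\gamma\le e^{\gamma d}$ once $\gamma\ge a_1(1+1/a_0)$.
\end{remark}

\section{Minimax Lower Bounds and Optimal Rates of Convergence}\label{sec:low}

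\subsection{Matrix and subspace estimation}

\begin{theorem}\label{thm:low}
Let $1\le r\le k\le p$, $n\ge1$ and $\lambda>0$. If $k\ge2$, then
\begin{equation}\label{eq:lowcov}
\inf_{\wt\Sigma}\sup_{\Sigma\in\Theta_1}\E\|\wt\Sigma-\Sigma\|^2\gtrsim\Big[(\lambda+1)\eps^2+\frac{\lambda^2r}{n}\Big]\wedge\lambda^2 .
\end{equation}
If $r<k$, then
\begin{equation}\label{eq:lowsub}
\inf_{\wt\Pi}\sup_{\Sigma\in\Theta_0}\E\|\wt\Pi-VV'\|^2\gtrsim\frac{(\lambda+1)(k-r)}{n\lambda^2}\log\frac{e(p-r)}{k-r}\wedge1 .
\end{equation}
\end{theorem}

The constant estimator $I_p$ has risk at most $\lambda^2$, so Theorem~\ref{thm:cov} and \eqref{eq:lowcov} give \eqref{eq:main}. Since $(p-r)/(k-r)\ge p/k$, the bound \eqref{eq:lowsub} matches Theorem~\ref{thm:sub} when $k-r\gtrsim k$, the condition imposed in \cite{CMW}. For $r=k$ the subspace lower bound of \cite{CMW} is zero.

The bound \eqref{eq:lowcov} is stated in \cite{CMW} for $k=1$ as well. In that case the eigenvector cannot be rotated slightly within the model, and the rate is different.

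\begin{prop}\label{prop:k1}
If $k=r=1$ and $\eps\le1$, then
\[
\inf_{\wt\Sigma}\sup_{\Sigma\in\Theta_1}\E\|\wt\Sigma-\Sigma\|^2\asymp\frac{\log(ep)+\lambda^2}{n}\wedge\lambda^2 .
\]
The lower bound holds for every $n$.
\end{prop}

For $\lambda=\sqrt{\log(ep)}$, this is smaller than the right side of \eqref{eq:lowcov} by a factor of order $\sqrt{\log(ep)}$. The restriction $k\ge2$ is therefore necessary.

\subsection{Rank detection}

\begin{theorem}\label{thm:lowrank}
For all $n\ge1$ and $1\le k\le p$, if $0<\lambda\le\sqrt{\beta_0}\,\eps$, then
\[
\inf_{\wt r}\sup_{\Sigma\in\Theta_2}\P\{\wt r\ne r\}\ge\tfrac12-\sqrt{\beta_0}.
\]
\end{theorem}

With Theorem~\ref{thm:rank}, this places the detection boundary at $\lambda\asymp\eps$. It is a consequence of the following bound for tests.

\begin{prop}\label{prop:test}
For all $n\ge1$, $1\le k\le p$ and $\theta\ge0$, every possibly randomized test $\phi$ satisfies
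\[
\P_{I_p}\{\phi=1\}+\sup_v\P_{I_p+\theta vv'}\{\phi=0\}\ge1-2\theta/\eps,
\]
where $v$ ranges over unit vectors with at most $k$ nonzero entries.
\end{prop}

\begin{remark}
This is Proposition 2 of \cite{CMW} with the explicit function $w(\beta_0)=1-2\sqrt{\beta_0}$, with $\beta_0<1/4$ in place of $\beta_0<1/36$, and without the assumption $\theta\le1$. Theorem 5 of \cite{CMW} is printed with a lower bound tending to $1$ as $\beta_0\to0$. That limit is correct for the sum of the two errors, but a factor $1/2$ is needed for their maximum. Indeed, when $k=1$ the rule $\wt r=\one\{X_{11}>0\}$ errs with probability $1/2$ for every $\Sigma$.
\end{remark}

\subsection{A sub-Gaussian sparse prior}

All the lower bounds rest on one lemma.

\begin{lemma}\label{lem:prior}
For $1\le k\le p$ there is a random unit vector $u\in\R^p$, taking finitely many values and having $k$ nonzero entries, that satisfies \eqref{eq:subg} with $d=d(p,k)$.
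\end{lemma}

The vector has one nonzero entry, with random position and sign, in each of $k$ disjoint blocks. The blocks are independent, so it suffices to consider one of them.

\section{Estimation of Precision Matrix and Eigenvalues}\label{sec:prec}

Propositions 3 and 4 of \cite{CMW} also follow. Since $\wh\Sigma\succeq I_p$, it can be inverted without modification.

\begin{prop}\label{prop:prec}
Let $\lambda\asymp1$ and $\eps\le1$. Over $\Theta_1$, the minimax risk is of order $\eps^2$ both for $\Sigma^{-1}$ under the squared spectral norm and for $(\sigma_l(\Sigma))_{l\le p}$ under the squared maximum norm. The rate is attained by $\wh\Sigma^{-1}$ and by $(\sigma_l(\wh\Sigma))_{l\le p}$.
\end{prop}

\section{Discussions}\label{sec:disc}

Like the procedure of \cite{CMW}, ours assumes that $k$ and the noise level are known, and it searches over subsets. We make no claim about computational efficiency.

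The random walk lemma of \cite{CMW} is not used here, but it also has a short proof. Let $G$ be a sum of $H$ independent random signs, where $H$ is an independent $\mathrm{Hypergeometric}(p,k,k)$ variable, and let $L=\log(ep/k)$. Hoeffding \cite[Theorem 4]{H} showed that the mean of a convex function of $H$ does not decrease when $H$ is replaced by a $\mathrm{Bin}(k,k/p)$ variable. Together with \eqref{eq:coef} below for $m=p/k$, this gives
\[
\E e^{sG}=\E(\cosh s)^H\le\big(1+\tfrac kp(\cosh s-1)\big)^k\le e^{ks^2/(2L)} .
\]
Taking $s=N\sqrt{2aL/k}$ and averaging over $N\sim N(0,1)$ yields $\E e^{aLG^2/k}\le(1-2a)^{-1/2}$ for $0\le a<1/2$.

\section{Proofs}\label{sec:pf}

We first prove the technical lemmas, then the theorems, and finally the propositions and Lemma~\ref{lem:prior}. The proof of Lemma~\ref{lem:prior} uses no other result, and that of Proposition~\ref{prop:test} uses only Lemma~\ref{lem:prior}.

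Write $X=UA'+Z$, where $A=V\Lambda^{1/2}$, and $U\in\R^{n\times r}$ and $Z\in\R^{n\times p}$ are independent matrices with i.i.d.\ $N(0,1)$ entries. Define
\begin{equation}\label{eq:M0}
M_0=\tfrac1nAU'UA',\qquad W_B=[\,U\ \ Z_{*B}\,],\qquad \delta=\max_{B\in\mathcal B}\big\|\tfrac1nW_B'W_B-I\big\| .
\end{equation}

\subsection{Technical lemmas}

Let $W$ be an $n\times m$ matrix with i.i.d.\ $N(0,1)$ entries, let $t>0$, and put $y=(\sqrt m+t)/\sqrt n$. With probability at least $1-2e^{-t^2/2}$, all unit vectors $x$ satisfy $1-y\le\|Wx\|/\sqrt n\le1+y$; see \cite{DS} or \cite[Corollary 5.35]{V}. Hence
\begin{equation}\label{eq:DS}
\P\big\{\|\tfrac1nW'W-I\|>2y+y^2\big\}\le2e^{-t^2/2}.
\end{equation}

\begin{lemma}\label{lem:rip}
If $\eps\le1$, then $\P\{\delta>35\gamma\eps\}\le2e^{-\gamma d}$ for all $\gamma\ge1$. Moreover,
\[
\E\delta^2\lesssim\eps^2,\qquad \E\|\tfrac1nU'U-I_r\|^2\lesssim r/n .
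\]
\end{lemma}

\begin{proof}
Each $W_B$ has at most $3k\le3d$ columns. Apply \eqref{eq:DS} with $t^2=2(2+\gamma)d$. Then $y\le5\sqrt\gamma\,\eps$, so $2y+y^2\le35\gamma\eps$. A union bound over at most $e^{2d}$ sets gives the tail bound, and integrating it gives $\E\delta^2\lesssim\eps^2$. The same argument for the single matrix $U$, with $r$ in place of $d$, gives the last claim.
\end{proof}

\begin{lemma}\label{lem:det}
For every sample, $\|\wh M-M_0\|\le5\delta\sqrt{1+\lambda_1}$.
\end{lemma}

\begin{proof}
We have
\[
S-I_p-M_0=\tfrac1n(AU'Z+Z'UA')+\big(\tfrac1nZ'Z-I_p\big).
\]
For $B\in\mathcal B$, both $\frac1nU'Z_{*B}$ and $\frac1nZ_{*B}'Z_{*B}-I$ are submatrices of $\frac1nW_B'W_B-I$, so their norms are at most $\delta$. Thus $\spn{S-I_p-M_0}\le(2\sqrt{\lambda_1}+1)\delta$.

Both $\wh M$ and $M_0$ lie in $\mathcal C$, so their difference vanishes outside $B\times B$ for some $B\in\mathcal B$. By the triangle inequality and the definition of $\wh M$,
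\[
\|\wh M-M_0\|=\spn{\wh M-M_0}\le2\spn{S-I_p-M_0}\le2(2\sqrt{\lambda_1}+1)\delta\le5\delta\sqrt{1+\lambda_1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:proj}
Let $1\le r<k$ and $d_1=d(p-r,k-r)$. Every matrix-valued estimator $\wt\Pi$ satisfies
\[
\sup_V\E_{I_p+\lambda VV'}\|\wt\Pi-VV'\|^2\ge\frac1{16}\Big[\frac{(1+\lambda)d_1}{n\lambda^2}\wedge1\Big],
\]
where $V$ ranges over $p\times r$ matrices with orthonormal columns and at most $k$ nonzero rows.
\end{lemma}

\begin{proof}
Let $t^2$ be one quarter of the quantity in brackets. Take $u$ from Lemma~\ref{lem:prior} for the pair $(p-r,k-r)$, and place it in the last $p-r$ coordinates. Let $\Pi_u$ be the projection onto the span of $\sqrt{1-t^2}\,e_1+tu,\ e_2,\dots,e_r$. Let $\Pi_0$ be the projection onto the span of $e_1,\dots,e_r$. Write $\P_u$ and $\P_0$ for the laws of $X$ under $I_p+\lambda\Pi_u$ and $I_p+\lambda\Pi_0$. These two matrices have the same determinant and trace, and $(I_p+\lambda\Pi_0)^{-1}=I_p-\frac{\lambda}{1+\lambda}\Pi_0$. So their Kullback--Leibler divergence is
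\[
\KL(\P_u\,\|\,\P_0)=\frac n2\cdot\frac{\lambda^2}{1+\lambda}\tr\big(\Pi_0(\Pi_0-\Pi_u)\big)=\frac{n\lambda^2t^2}{2(1+\lambda)}\le\frac{d_1}8 .
\]

The last $p-r$ coordinates of $\Pi_ue_1$ form the vector $t\sqrt{1-t^2}\,u$. Let $\wh u$ consist of the last $p-r$ coordinates of $\wt\Pi e_1$, divided by $t\sqrt{1-t^2}$. Then $\|\wt\Pi-\Pi_u\|^2\ge\frac34t^2\|\wh u-u\|^2$. Put
\[
f=\frac{d_1}2\ip u{\wh u}-\frac{d_1}4\|\wh u\|^2=\frac{d_1}4\big(1-\|\wh u-u\|^2\big).
\]
Let $\P$ be the joint law of $(u,X)$ when $X\sim\P_u$ given $u$. Let $\Q$ be their joint law when $X\sim\P_0$ independently of $u$. Conditioning on $X$ and using \eqref{eq:subg} with $w=d_1\wh u/2$ gives $\E_\Q e^f\le1$. By Jensen's inequality,
\[
\E_\P f-\KL(\P\,\|\,\Q)=\E_\P\log\Big(e^f\frac{d\Q}{d\P}\Big)\le\log\E_\Q e^f\le0 .
\]
Since $\KL(\P\,\|\,\Q)\le d_1/8$, we obtain $\E_\P\|\wh u-u\|^2\ge1/2$. The average risk is therefore at least $3t^2/8\ge t^2/4$.
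\end{proof}

We also use the usual reduction to testing. Suppose that a parameter $\psi$ equals $\psi_0$ under a null hypothesis and is at distance at least $\rho$ from $\psi_0$ under every alternative. Suppose also that the two error probabilities of every test sum to at least $1/2$. The test $\one\{\|\wt\psi-\psi_0\|\ge\rho/2\}$ can err only when $\|\wt\psi-\psi\|\ge\rho/2$, so
\begin{equation}\label{eq:two}
\inf_{\wt\psi}\sup\E\|\wt\psi-\psi\|^2\ge\rho^2/16 .
\end{equation}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
Since $I_p+M_0-\Sigma=A(\frac1nU'U-I_r)A'$, Lemma~\ref{lem:det} gives
\begin{equation}\label{eq:err}
\|\wh\Sigma-\Sigma\|\le5\delta\sqrt{1+\lambda_1}+\lambda_1\|\tfrac1nU'U-I_r\| .
\end{equation}
Square, take expectations, and apply Lemma~\ref{lem:rip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By Lemma~\ref{lem:rip}, the event $F=\{\delta\le\eta\}$ has probability at least $1-2e^{-\gamma d}$. We show that $\wh r=r$ on $F$.

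Let $s=\|\Sigma\|^{1/2}=\sqrt{1+\lambda_1}$. Since $\|\frac1nU'U-I_r\|\le\delta\le\eta\le1/12$, the bound \eqref{eq:err} gives $\|\wh\Sigma-\Sigma\|\le6\eta s^2\le s^2/2$. Hence $7\eta s\le T\le13\eta s$. Also
\begin{equation}\label{eq:K}
M_0=VKV',\qquad K=\Lambda^{1/2}\big(\tfrac1nU'U\big)\Lambda^{1/2}\succeq\tfrac12\lambda_rI_r .
\end{equation}
By Weyl's inequality and Lemma~\ref{lem:det},
\[
\sigma_{r+1}(\wh M)\le5\eta s<T\qquad\text{and, if }r\ge1,\qquad\sigma_r(\wh M)\ge\tfrac12\lambda_r-5\eta s .
\]
Thus $\wh r=r$ if $r=0$, or if $\lambda_r/s>36\eta=1260\gamma\eps$. For $r\ge1$ and $\lambda\ge\beta\eps$, we have
\[
\frac{\lambda_r}s\ge\frac{\lambda}{\tau\sqrt{1+\lambda}}\ge\frac{\beta\eps}{\tau\sqrt{1+\beta}},
\]
because $\lambda/\sqrt{1+\lambda}$ is increasing and $\eps\le1$. It suffices to choose $\beta$ with $\beta/\sqrt{1+\beta}>1260\gamma\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
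The loss never exceeds $1$. If $\lambda<\beta\eps$, then $(\lambda+1)\eps^2/\lambda^2>\beta^{-2}$ and the claim follows. Otherwise $\wh r=r$ on $F$. There, by Weyl's inequality,
\[
\|(I-\wh\Pi)M_0\|\le\sigma_{r+1}(\wh M)+\|\wh M-M_0\|\le2\|\wh M-M_0\| .
\]
By \eqref{eq:K}, $V=M_0VK^{-1}$. The projections $\wh\Pi$ and $VV'$ have equal rank, so
\[
\|\wh\Pi-VV'\|=\|(I-\wh\Pi)V\|\le\frac4{\lambda_r}\|\wh M-M_0\|\le\frac{20\tau\sqrt{1+\lambda}}{\lambda}\,\delta .
\]
Lemma~\ref{lem:rip} bounds the contribution of $F$ to the risk by a multiple of $\tau^2(\lambda+1)\eps^2/\lambda^2$. The complement contributes at most $2e^{-\gamma d}\le2/(n\lambda)\le2(\lambda+1)\eps^2/\lambda^2$.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
The bound \eqref{eq:lowsub} is Lemma~\ref{lem:proj}. Let $\mathcal R$ be the left side of \eqref{eq:lowcov}. It suffices to bound $\mathcal R$ below by each of the two terms, truncated at $\lambda^2$.

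$1^\circ$ The space $\Theta_1$ contains $I_p+\theta vv'$ for every $k$-sparse unit vector $v$ and $0\le\theta\le\lambda$, because zero spikes are allowed and $r\le k$. Apply Lemma~\ref{lem:proj} with rank one to $\wt\Pi=(\wt\Sigma-I_p)/\lambda$. For $k\ge2$ we have $d(p-1,k-1)\ge d/2$, so
\[
\mathcal R\gtrsim(\lambda+1)\eps^2\wedge\lambda^2 .
\]

$2^\circ$ Let $\rho=\frac\lambda8(1\wedge\sqrt{r/n})$ and $\theta=\rho/(1+\lambda/2)\le\frac14\sqrt{r/n}$. For $v=0$ or a unit vector $v\in\R^r$, put
\[
\Sigma_v=\diag\big((1+\lambda/2)(I_r+\theta vv'),\ I_{p-r}\big)\in\Theta_1 .
\]
Then $\|\Sigma_v-\Sigma_0\|=\rho$ for $v\ne0$. The last $p-r$ columns of $X$ are independent noise. After rescaling the other columns, testing $v=0$ against $v\neq0$ is the problem of Proposition~\ref{prop:test} with $p=k=r$. As $d(r,r)=r$, the errors sum to at least $1-2\theta\sqrt{n/r}\ge1/2$. By \eqref{eq:two},
\[
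\mathcal R\gtrsim\frac{\lambda^2r}{n}\wedge\lambda^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowrank}]
Apply Proposition~\ref{prop:test} with $\theta=\lambda$ and $\phi=\one\{\wt r\ne0\}$. One of the two errors is at least half their sum.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:test}}

Let $u$ be as in Lemma~\ref{lem:prior}, and let $g\sim N(0,I_n)$ be independent of it. The mixture over $u$ of the alternatives $I_p+\theta uu'$ is the law of $X=\sqrt\theta\,gu'+Z$. Its density with respect to the null is $\E_{g,u}\,\ell_{g,u}$, where
\[
\ell_{g,u}=\exp\big(\sqrt\theta\,g'Xu-\theta\|g\|^2/2\big).
\]
Write $\E_0$ for expectation over $X$ under the null. Then $\E_0\ell_{g,u}=1$ and $\E_0[\ell_{g,u}\ell_{\tilde g,\tilde u}]=e^{\theta\ip g{\tilde g}\ip u{\tilde u}}$. Set
\[
y=2\theta^2\|g\|^2/d,\qquad G=\{y\le1/2\},\qquad R=\E_{g,u}[\one_G\,\ell_{g,u}].
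\]
The mixture density is at least $R$, so the errors of any test sum to at least $\E_0(1\wedge R)\ge1-\E_0|1-R|$.

Let $(\tilde g,\tilde u)$ be an independent copy of $(g,u)$. Drop the truncation on $\tilde g$, integrate over $\tilde u$ using \eqref{eq:subg}, and then integrate over $\tilde g$:
\[
\E_0R^2\le\E\big[\one_G\,e^{\theta\ip g{\tilde g}\ip u{\tilde u}}\big]\le\E\big[\one_G\,e^{\theta^2\ip g{\tilde g}^2/d}\big]=\E\big[\one_G(1-y)^{-1/2}\big]\le\E[\one_G(1+y)] .
\]
Since $\E_0R=\P(G)$, and $2y>1$ outside $G$,
\[
\E_0(1-R)^2\le\P(G^c)+\E[\one_G\,y]\le2\E y=4\theta^2/\eps^2 .
\]
The Cauchy--Schwarz inequality gives $\E_0|1-R|\le2\theta/\eps$. \qed

\subsection{Proofs of Propositions~\ref{prop:k1} and~\ref{prop:prec}}

For the lower bounds, test $I_p$ against $I_p+\theta vv'$ with $\theta=\lambda\wedge(\eps/4)$. By Proposition~\ref{prop:test} the errors sum to at least $1/2$. The covariance matrices and their spectra are at distance $\theta$, and the inverses are at distance $\theta/(1+\theta)$. So \eqref{eq:two} gives the lower bounds in Proposition~\ref{prop:prec}. It also gives the term $\eps^2\wedge\lambda^2$ in Proposition~\ref{prop:k1}. The other term comes from step $2^\circ$ above, which is valid for $k=1$.

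When $k=1$, the matrix $\Sigma$ is diagonal and differs from $I_p$ in at most one position $j$. We have $|S_{ii}-1|\le\delta$ for $i\ne j$, and $\E(S_{jj}-\Sigma_{jj})^2\le2(1+\lambda)^2/n$. By Lemma~\ref{lem:rip}, the diagonal part of $S$ has risk $\lesssim\eps^2+\lambda^2/n$. The estimator $I_p$ has risk at most $\lambda^2$. This proves Proposition~\ref{prop:k1}.

Finally, $\wh\Sigma\succeq I_p$ and $\Sigma\succeq I_p$ imply $\|\wh\Sigma^{-1}-\Sigma^{-1}\|\le\|\wh\Sigma-\Sigma\|$. Weyl's inequality gives the same bound for the eigenvalues. Since $r/n\le\eps^2$, Theorem~\ref{thm:cov} completes the proof of Proposition~\ref{prop:prec}. \qed

\subsection{Proof of Lemma~\ref{lem:prior}}

For real $m\ge1$, $L=1+\log m$ and integer $j\ge1$, the binomial theorem gives
\[
\frac{L^j}{j!}=\sum_{i=0}^j\frac{(\log m)^i}{i!\,(j-i)!}\le e^{\log m}=m .
\]
Since $(2j)!\ge2^j(j!)^2$, it follows that
\begin{equation}\label{eq:coef}
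m\,(2j)!\ge(2L)^j\,j!\,.
\end{equation}
Now take $m=\lfloor p/k\rfloor$, and let $\xi$ be uniform on $\{\pm e_1,\dots,\pm e_m\}\subset\R^m$. For $w\in\R^m$,
\[
\E e^{\ip\xi w}=1+\sum_{j\ge1}\frac{\sum_iw_i^{2j}}{m\,(2j)!}\le\sum_{j\ge0}\frac{\|w\|^{2j}}{(2L)^j\,j!}=e^{\|w\|^2/(2L)} .
\]
Let $u=k^{-1/2}(\xi_1,\dots,\xi_k,0,\dots,0)\in\R^p$, where the $\xi_i$ are independent copies of $\xi$. Multiplying over the blocks gives $\E e^{\ip uw}\le e^{\|w\|^2/(2kL)}$ for all $w\in\R^p$. Lastly, $p/k<m+1\le em^2$ implies $2kL\ge d$. \qed

\end{document}
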